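# Exact subpicosecond dispersion-managed solitons in a fibre: Drift of the centre at arbitrary map strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path-averaged equation for a subpicosecond pulse in a dispersion-managed fibre is treated with no restriction on the map strength or on the nonlinearity dispersion parameter $\alpha$. It is proved that, for every dispersion map, solitons whose centre stays at rest exist if and only if the residual dispersion is nonzero. These solitons are exact, exponentially localized and free of radiation. All solitons obey a velocity law in which the map does not appear. For weak management, the drift relative to the modified NLS soliton of inverse width $w$ is found in closed form. It vanishes at $\alpha w\approx0.97$, which corrects the published value $0.273$. For the two-step map and low energy, it is proved that this drift does not vanish at any map strength.

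## 1. Introduction

Dispersion management is the periodic alternation of fibre sections with opposite signs of chromatic dispersion. The slow evolution of a picosecond pulse in such a link is governed by the Gabitov–Turitsyn equation [1, 2], whose localized solutions are the dispersion-managed (DM) solitons. Their existence has been proved for positive [3] and zero [4] residual dispersion, and for general nonlinearities [5]. Their exponential decay was established in [6, 7].

For subpicosecond pulses the nonlinearity dispersion, or self-steepening, must be included, and it displaces the pulse in time. Haus and Ippen [8] and Ablowitz, Ilan and Cundiff [9] calculated this displacement for DM solitons by treating the steepening as a small perturbation. Doktorov [10] kept the steepening parameter $\alpha$ finite, and treated weak management as a perturbation of the integrable modified nonlinear Schrödinger (MNLS) equation. In the adiabatic approximation he found that the centre of a soliton of inverse width $w$ drifts unless $\alpha w=0.273$. In the next order he found that the soliton radiates.

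To our knowledge, the case in which neither effect is small has remained open, including the existence of solitons. The minimization arguments of [3–5] do not apply, because the quadratic part of the Hamiltonian now has the symbol $p^2/(1-\alpha p)$, which is singular and unbounded from both sides. The recent existence results [11] for nonlocal derivative NLS equations concern a different nonlinearity.

One may ask either for any soliton at rest or, as in [10], for one that also corresponds to an MNLS soliton at rest. We address both questions. Section 2 introduces the averaged model. In section 3 we derive an exact velocity law, which shows that every soliton moves when the residual dispersion is zero. In section 4 we construct solitons of any prescribed velocity, including zero, for every map and every nonzero residual dispersion. Section 5 gives the drift relative to the MNLS soliton for weak management, with an error estimate. In section 6 we locate its zero and correct the condition of [10]. In section 7 we show that, at low energy, this drift cannot be cancelled by a two-step map of any strength. Section 8 summarizes the results and their limits.

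## 2. Basic equations

After removal of loss and gain, the envelope obeys [10]

$$
i\tilde u_z+\tfrac12\Big[\delta+\ell^{-1}\Delta(z/\ell)\Big]\tilde u_{tt}+g(z/\ell)(1+i\alpha\partial_t)(|\tilde u|^2\tilde u)=0,\qquad \alpha>0. \tag{2.1}
$$

Here $\delta$ is the residual dispersion and $\ell\ll1$ is the map period. The local dispersion $\Delta$ and the power profile $g>0$ are integrable and have period one, and $\Delta$ has zero mean. We put

$$
p=-i\partial_t,\qquad B=1-\alpha p,\qquad T_r=e^{-irp^2/2}.
$$

The symbol of $B$ is the optical frequency in units of the carrier frequency. The substitution $\tilde u=T_{r(z/\ell)}u$ with $r'=\Delta$, followed by averaging over a period [1, 2, 10], gives

$$
iu_z+\frac\delta2u_{tt}+BQ(u)=0,\qquad Q(u)=\int T_{-r}\big(|T_ru|^2T_ru\big)\,d\nu(r). \tag{2.2}
$$

The measure $\nu$ is the distribution of the accumulated dispersion $r(\zeta)$ with the weight $g(\zeta)d\zeta$. By scaling $u$ and choosing the integration constant in $r$, we arrange that

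$$
\int d\nu=1,\qquad \int r\,d\nu=0,\qquad \int r^2d\nu=\sigma^2,\qquad \operatorname{supp}\nu\subset[-\mu,\mu]. \tag{2.3}
$$

We call $\mu$ the map strength. For the lossless two-step map, $\nu$ is uniform on $[-\mu,\mu]$ and $\sigma^2=\mu^2/3$. This case gives the kernel $\sin(\mu\omega_1\omega_2)/(\mu\omega_1\omega_2)$ of [10]. All results below concern equation (2.2), with an arbitrary $\nu$ unless stated otherwise.

We write $\langle f,h\rangle=\int\bar fh\,dt$ and $(f,h)=\operatorname{Re}\langle f,h\rangle$, and $\|\cdot\|$ is the $L^2$ norm. The nonlinearity is a gradient:

$$
F(u)=\frac12\int\|T_ru\|_4^4\,d\nu,\qquad F'(u)\eta=2(\eta,Q(u)),\qquad \langle u,Q(u)\rangle=2F(u).
$$

Since $F$ is invariant under phase rotations and translations,

$$
(iu,Q(u))=(u_t,Q(u))=0. \tag{2.4}
$$

If $u=Ba$, then $ia_z=\frac\delta2p^2a-Q(u)$. Hence (2.4) gives conservation of the energy and of the photon number (cf. [12]),

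$$
E=\|u\|^2,\qquad N=\langle a,Ba\rangle. \tag{2.5}
$$

By a soliton we mean a solution $u=e^{i\lambda z}\phi(t-vz)$ with real $\lambda,v$ and $0\ne\phi\in H^1(\mathbb R)$. Its profile satisfies

$$
d(p)\phi=BQ(\phi),\qquad d(p)=\frac\delta2p^2-vp+\lambda. \tag{2.6}
$$

## 3. Exact velocity law

The functional $F$ is also invariant under the frequency shifts $\phi\to e^{ikt}\phi$. To use this without assuming any decay of $\phi$, we replace $t$ by $\chi_n=n\arctan(t/n)$. Differentiating $T_{r-s}\chi_nT_s\phi$ in $s$ gives

$$
\chi_nT_r\phi-T_r\chi_n\phi=-i\int_0^rT_{r-s}\big(\chi_n'\partial_t+\tfrac12\chi_n''\big)T_s\phi\,ds.
$$

The right-hand side is bounded in $L^2$, uniformly in $n$ and $|r|\le\mu$, and converges in $L^2$ to $rpT_r\phi$. For $U=T_r\phi$, both $\langle\chi_nU,|U|^2U\rangle$ and $\langle pU,|U|^2U\rangle$ are real. Therefore

$$
\lim_{n\to\infty}\operatorname{Im}\langle\chi_n\phi,Q(\phi)\rangle=0. \tag{3.1}
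$$

Now divide the polynomial $d$ by $B$:

$$
d=Bl+d_0,\qquad l=-\frac{\delta}{2\alpha}p+\frac v\alpha-\frac{\delta}{2\alpha^2},\qquad d_0=\lambda-\frac v\alpha+\frac\delta{2\alpha^2}.
$$

Equation (2.6) becomes $B(Q-l\phi)=d_0\phi$. Note that $B$ is injective on $L^2$, and that $\operatorname{Im}\langle\chi_nf,pf\rangle=\frac12\int\chi_n'|f|^2dt\to\frac12\|f\|^2$ for $f\in H^1$.

If $d_0=0$, then $Q=l\phi$, and (3.1) forces $\delta=0$.

If $d_0\ne0$, put $a=(Q-l\phi)/d_0\in L^2$. Then $Ba=\phi$, so that $a\in H^2$ and

$$
d(p)a=Q(Ba). \tag{3.2}
$$

Inserting $Q=l\phi+d_0a$ into (3.1), we find

$$
-\frac\delta{4\alpha}\|\phi\|^2+\frac{\alpha d_0}2\|a\|^2=0.
$$

In particular $\delta\ne0$. Thus $d_0$ vanishes exactly when $\delta$ does, and we have proved the following.

**Result 1.** *For any map and $\delta\ne0$, every soliton has the form $\phi=Ba$ with $a\in H^2$, and*

$$
v=\alpha\lambda+\frac{\delta}{2\alpha}\big(1-\Omega^2\big),\qquad \Omega=\frac{\|Ba\|}{\|a\|}. \tag{3.3}
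$$

*For $\delta=0$, the soliton profiles are exactly the nonzero $H^1$ solutions of $\lambda\phi=Q(\phi)$, and they move with*

$$
v=\alpha\lambda=2\alpha F(\phi)/E>0. \tag{3.4}
$$

The number $\Omega$ is the root-mean-square optical frequency of $a$. The difference $v-\alpha\lambda$ measures the slip between envelope and carrier, which was found in [9] to become small for strong maps. By (3.4), it vanishes identically at zero residual dispersion. In that case the picosecond profiles of [4, 6] remain exact for every $\alpha$.

## 4. Solitons for an arbitrary dispersion map

Let $2\delta\lambda>v^2$, so that $d$ has no real zero. Then (2.6) reads

$$
\phi=KQ(\phi),\qquad K=B/d(p). \tag{4.1}
$$

The symbol of $K$ is real, smooth and $O(|p|^{-1})$ at infinity, and it changes sign. We handle the change of sign by passing to a dual variable, an idea due to Clarke and Ekeland [13] and applied to indefinite elliptic problems in [14].

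### 4.1. Dual variational problem

Let $X=\mathbb R\times[-\mu,\mu]$ with the measure $dt\,d\nu$, and put $(\mathcal Af)(t,r)=T_rf(t)$. By the Sobolev embedding, $\mathcal A:H^{1/4}\to L^4(X)$ is bounded. Hence so is $K\mathcal A^*:L^{4/3}(X)\to H^{3/4}$. Also $Q(f)=\mathcal A^*(|\mathcal Af|^2\mathcal Af)$. Define

$$
\kappa=\sup\big\{\langle y,\mathcal AK\mathcal A^*y\rangle:\ \|y\|_{L^{4/3}(X)}=1\big\}<\infty.
$$

Take $f\neq0$ with a smooth Fourier transform compactly supported where $K>0$. Since $\mathcal A^*\mathcal Af=f$, a multiple of $y=\mathcal Af$ shows that $\kappa>0$.

Let $y_n$ be a maximizing sequence, with values $\kappa-\varepsilon_n$. Put $h_n=|y_n|^{-2/3}y_n$, so that $\|h_n\|_4=1$ and $y_n=|h_n|^2h_n$. The gradient of $|x|^{4/3}$ on $\mathbb C$ is Hölder continuous with exponent $1/3$. Hence, for $\|y\|_{4/3}=1$ and $0<s\le1$,

$$
\|y_n+sy\|_{4/3}^2\le1+2s(y,h_n)+Cs^{4/3}.
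$$

Applying the definition of $\kappa$ to $y_n+sy$ gives

$$
2\,(y,\mathcal AK\mathcal A^*y_n-\kappa h_n)\le\varepsilon_n/s+Cs^{1/3}.
$$

We take the supremum over $y$, let $n\to\infty$, and then let $s\to0$. It follows that the functions $\phi_n=\kappa^{-1}K\mathcal A^*y_n$, which are bounded in $H^{3/4}$, satisfy $\|\mathcal A\phi_n-h_n\|_4\to0$. Consequently

$$
\|\mathcal A\phi_n\|_4\to1,\qquad \kappa\phi_n-KQ(\phi_n)\to0\quad\text{in }H^{3/4}. \tag{4.2}
$$

Since $\|\mathcal A\phi_n\|_4^4\le\|\phi_n\|^2\sup|\mathcal A\phi_n|^2$, there are points $(t_n,r_n)$ at which $|T_{r_n}\phi_n(t_n)|$ is bounded away from zero. Translations preserve (4.2), so we may take $t_n=0$. Along a subsequence, $r_n\to r_*$ and $\phi_n\rightharpoonup\phi$ weakly in $H^{3/4}$.

The functional $f\mapsto T_rf(t)$ is bounded on $H^{3/4}$ and is norm-continuous in $r$. Hence $T_{r_*}\phi(0)\ne0$, and $\mathcal A\phi_n\to\mathcal A\phi$ pointwise and boundedly. For a Schwartz function $f$ we have $\mathcal Af\in L^1(X)$, so dominated convergence gives $\langle f,Q(\phi_n)\rangle\to\langle f,Q(\phi)\rangle$. Thus $\kappa\phi=KQ(\phi)$, and $\kappa^{-1/2}\phi$ is a nonzero solution of (4.1).

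The map $Q$ preserves $H^m$ for $m>1/2$, and $K$ gains one derivative. Therefore every $H^{3/4}$ solution of (4.1) belongs to all $H^m$.

### 4.2. Localization

We first show that the spectrum of any such solution decays exponentially, in the spirit of Bona and Li [15]. Write $\phi=\int e^{ipt}\hat\phi\,dp$. Equation (4.1) gives

$$
|p\hat\phi|\le C\,|\hat\phi|*|\hat\phi|*|\hat\phi(-\cdot)|.
$$

The function $\min(|p|,L)$ is subadditive. Hence $Z(s)=\int e^{s\min(|p|,L)}|\hat\phi|\,dp$ satisfies $Z'\le CZ^3$, with $C$ and $Z(0)$ independent of $L$. Letting $L\to\infty$, we obtain $s>0$ for which the norm

$$
[f]=\int e^{s|p|}|\hat f|\,dp
$$

is finite at $f=\phi$. We may assume $s\le1$ and $s\mu\le1/2$.

For the decay in $t$, let $h_f(x)=\sup_{|t|\ge x}|f(t)|$. Given $L>0$, introduce the filter $\chi(p)=(1+e^{-sL/2}\cosh p)^{-1}$. Since $0\le1-\chi\le e^{s|p|-s^2L/2}$,

$$
\|(1-\chi)T_rf\|_\infty\le e^{-s^2L/2}[f].
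$$

The convolution kernel of $\chi T_r$ is bounded by $C(1+L)$. On the lines $\operatorname{Im}p=\pm s$, and for $|r|\le\mu$, we have

$$
|\chi|\le\frac{2e^{sL/2}}{\cosh\operatorname{Re}p},\qquad |e^{-irp^2/2}|\le e^{|\operatorname{Re}p|/2}.
$$

Shifting the contour to these lines shows that the kernel is also bounded by $Ce^{sL/2-s|t|}$. We use the first bound for $|t|\le L$ and the second for $|t|>L$. For some $\gamma>0$ this yields

$$
h_{T_rf}(x+L)\le C(1+L)^2h_f(x)+Ce^{-\gamma L}[f].
$$

Apply this estimate to both propagators in $Q$, using $[\,|T_r\phi|^2T_r\phi\,]\le[\phi]^3$. The kernel of $K$ is bounded and decays exponentially, by partial fractions. With a smaller $\gamma$, we obtain

$$
h_\phi(x+3L)\le C(1+L)^8h_\phi(x)^3+Ce^{-\gamma L}. \tag{4.3}
$$

If $h_\phi(x)\le\epsilon$ with $\epsilon$ small enough, the choice $L=(3/\gamma)\ln(1/\epsilon)$ gives $h_\phi(x+3L)\le\epsilon^2$. Since $h_\phi\to0$, iteration gives $h_\phi(x_0+C2^n)\le\epsilon^{2^n}$, which is exponential decay. By interpolation with the Sobolev bounds, $\phi$ is a Schwartz function, and so is $a=(Q-l\phi)/d_0$.

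Together with Result 1, this proves our main statement.

**Result 2.** *For every map, every $\alpha>0$, and all $\delta,\lambda,v$ with $2\delta\lambda>v^2$, equation (2.2) has a smooth, exponentially localized soliton. Solitons with $v=0$ exist if and only if $\delta\ne0$. In that case there is one for every $\lambda$ with $\delta\lambda>0$, and its spectrum satisfies*

$$
\Omega^2=1+2\alpha^2\lambda/\delta. \tag{4.4}
$$

Thus a pulse can be held at rest, without radiation, with no relation imposed between $\alpha$, $\lambda$ and the map. The price is the spectral shift (4.4). The case of optical interest is $\delta>0$. For $\delta<0$, the identity $\langle a,Bd(p)a\rangle=2F>0$ shows that these solitons rely on the unphysical frequencies $B<0$.

## 5. Drift induced by weak dispersion management

From now on $\delta>0$, and we rescale $z$ and $u$ so that $\delta=1$. We put

$$
\lambda=\tfrac12(v^2+w^2),\qquad b=1-\alpha v,\qquad b+i\alpha w=Re^{i\Theta},\qquad c=\cot\Theta,
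$$

with $w>0$ and $0<\Theta<\pi$. Then

$$
2\alpha^2d(p)=B^2-2bB+R^2, \tag{5.1}
$$

and the law (3.3) reads $\Omega=R$.

### 5.1. MNLS soliton

Without management, $Q$ reduces to $Q_0(u)=|u|^2u$. The soliton is then [16, 10]

$$
\phi_0=\sqrt\rho\,\exp\Big(i\int_0^tq\,dt'\Big),\qquad \rho=\frac{2w^2}{b+R\cosh2wt},\qquad q=v-\tfrac32\alpha\rho. \tag{5.2}
$$

Its intensity obeys

$$
\rho'^2=4\rho^2\big(w^2-b\rho-\tfrac14\alpha^2\rho^2\big). \tag{5.3}
$$

Write $I_n=\int\rho^ndt=w^{-1}(2w/\alpha)^nj_n$. Direct integration gives $j_1$. Integrating $(\ln\rho)''$ and $(\rho^n)''$ with the help of (5.3) gives the other moments:

$$
j_1=\Theta,\qquad j_2=1-c\Theta,\qquad (n+1)j_{n+2}=nj_n-(2n+1)c\,j_{n+1}\quad(n\ge1). \tag{5.4}
$$

Pair (3.2) with $\phi_0$, and use (5.1) and $\langle\phi_0,B\phi_0\rangle=bE+\frac32\alpha^2I_2$. This gives $R^2N=bE+\frac12\alpha^2I_2=2w$. Hence

$$
E=\frac{2\Theta}\alpha,\qquad N=\frac{2\sin^2\Theta}{\alpha^2w},\qquad b=\frac{\sin\alpha E}{\alpha N},\qquad R=\frac{2\sin(\alpha E/2)}{\alpha N}. \tag{5.5}
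$$

So $E$ and $N$ are coordinates on the MNLS family. For a DM soliton with velocity $v$ and invariants $E,N$, we define the *management-induced drift*

$$
V=v-\frac1\alpha\Big(1-\frac{\sin\alpha E}{\alpha N}\Big). \tag{5.6}
$$

This is its velocity relative to the MNLS soliton with the same invariants. In the adiabatic approximation a launched MNLS soliton keeps $E$ and $N$, so $V$ is the exact counterpart of the rate of shift considered in [10].

### 5.2. Continuation of the soliton

In this subsection $(\alpha,v,w)$ ranges over a compact set with $w>0$ and $\alpha\ge0$. The value $\alpha=0$ will be needed in section 7. Let $a_0=d(p)^{-1}Q_0(\phi_0)$, so that $Ba_0=\phi_0$. The linearization of (3.2) is the real-linear operator

$$
\mathcal L=d(p)-Q_0'(\phi_0)B:\ H^2\to L^2.
$$

It is a compact perturbation of an isomorphism, and so has index zero.

If $\mathcal L\eta=0$, then $\xi=B\eta$ solves $d(p)\xi=BQ_0'(\phi_0)\xi$. This is a real linear differential system of order four. Its coefficients tend exponentially to those of $d(p)\xi=0$, whose solutions are $e^{(iv\pm w)t}$. Its solutions decaying at $+\infty$ therefore form a space of real dimension two. Hence $\ker\mathcal L$ is spanned by the symmetry modes $ia_0$ and $a_0'$.

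For every $a\in H^2$, with $\phi=Ba$, equation (2.4) implies

$$
\big(i\phi,\ d(p)a-Q(\phi)\big)=\big(\phi',\ d(p)a-Q(\phi)\big)=0. \tag{5.7}
$$

Differentiating these identities at $a_0$ for $Q=Q_0$, and using the index, we see that the range of $\mathcal L$ is the orthogonal complement of $i\phi_0$ and $\phi_0'$.

We seek $a=a_0+\eta$, with $\eta$ orthogonal to $\ker\mathcal L$, and real numbers $k_1,k_2$ such that

$$
\mathcal L\eta-k_1i\phi_0-k_2\phi_0'=Q(\phi_0+B\eta)-Q_0(\phi_0)-Q_0'(\phi_0)B\eta. \tag{5.8}
$$

The left-hand side is an isomorphism in $(\eta,k_1,k_2)$. Since $\|(T_r-1)f\|\le|r|^{1/2}\|f'\|$ and $H^1$ is an algebra, the right-hand side has local Lipschitz constant $O(\mu^{1/2}+\|\eta\|_{H^2})$. At $\eta=0$, Taylor expansion in $r$ and (2.3) show that it equals $\sigma^2Q_1+O(\mu\sigma^2)$, where $Q_1$ is a Schwartz function independent of $\nu$.

For small $\mu$, the contraction principle gives a unique small solution of (5.8). It satisfies $d(p)a-Q(\phi)=k_1i\phi_0+k_2\phi_0'$. Since $\phi$ is close to $\phi_0$ in $H^1$, (5.7) forces $k_1=k_2=0$. We thus have an exact soliton,

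$$
a=a_0+\sigma^2a_1+O(\mu^{1/2}\sigma^2)\quad\text{in }H^2. \tag{5.9}
$$

The estimate is uniform in $(\alpha,v,w)$. Both $a$ and $a_1$ are continuous in these parameters, and $a_1$ does not depend on $\nu$. Any solution near $a_0$ can be made to satisfy the orthogonality conditions by a small translation and phase rotation. So (5.9) is the only soliton near $a_0$, up to these symmetries.

### 5.3. Calculation of the drift

Fix $\alpha>0$, and let a dot denote $\partial/\partial E$ at fixed $N$ along the MNLS family. By (5.5), $\partial_ER^2=-2\partial_Nb$. Differentiating (3.2) and using (5.1), we get

$$
\mathcal L\dot a_0=\alpha^{-2}(b_EB+b_N)a_0.
$$

Pair (5.8) with $\dot\phi_0=B\dot a_0$. The operator $Q_0'(\phi_0)$ is symmetric, so the left-hand side gives

$$
(\mathcal L\dot a_0,B\eta)=\frac{b_E\,\Delta E+b_N\,\Delta N}{2\alpha^2}+O(\sigma^4)=\frac V{2\alpha}+O(\sigma^4).
$$

Here $\Delta E$ and $\Delta N$ are the changes of the invariants from $a_0$ to $a$, and the last step uses (5.6).

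On the right-hand side, $(Q'-Q_0')(\phi_0)$ is symmetric and maps the Schwartz function $\dot\phi_0$ to $O(\sigma^2)$. Up to $O(\sigma^4)$, only $(\dot\phi_0,Q(\phi_0)-Q_0(\phi_0))$ remains. This is half the $E$-derivative of $F(\phi_0)-\frac12\|\phi_0\|_4^4$.

Since $\phi_0(-t)=\overline{\phi_0(t)}$, the norm $\|T_r\phi_0\|_4$ is even in $r$. Therefore

$$
V=\alpha\sigma^2\dot F_1+O(\mu^2\sigma^2),\qquad F_1=\tfrac14\,\partial_r^2\|T_r\phi_0\|_4^4\Big|_{r=0}. \tag{5.10}
$$

To evaluate $F_1$, put $A=\sqrt\rho$. Under $T_r$, the intensity and the phase gradient obey $\rho_r=-(\rho q)'$ and $q_r=-qq'+\frac12(A''/A)'$. Hence $\partial_r\int\rho^2dt=-\int\rho^2q'dt$. A second differentiation and integration by parts give

$$
2F_1=\int\big(\rho^2q'^2-A^2A''^2+A'^4\big)\,dt.
$$

By (5.3), $A'^2=\rho(w^2-b\rho-\frac14\alpha^2\rho^2)$ and $A''=A(w^2-2b\rho-\frac34\alpha^2\rho^2)$. So

$$
2F_1=2bw^2I_3+(10\alpha^2w^2-3b^2)I_4-\tfrac{23}2\alpha^2bI_5-\tfrac{11}4\alpha^4I_6.
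$$

The recurrence (5.4) yields

$$
\begin{aligned}
j_3&=\tfrac12(1+3c^2)\Theta-\tfrac32c,\\
j_4&=\tfrac23+\tfrac52c^2-\tfrac12(3c+5c^3)\Theta,\\
j_5&=\tfrac18(3+30c^2+35c^4)\Theta-\tfrac{55}{24}c-\tfrac{35}8c^3,\\
j_6&=\tfrac8{15}+\tfrac{49}8c^2+\tfrac{63}8c^4-\tfrac18(15c+70c^3+63c^5)\Theta.
\end{aligned}
$$

Thus $F_1=8w^5f/\alpha^2$, where

$$
\begin{aligned}
f&=cj_3+(10-3c^2)j_4-23cj_5-11j_6\\
&=\tfrac45+\tfrac{41}6c^2+\tfrac{13}2c^4-\tfrac12c(1+c^2)(5+13c^2)\Theta.
\end{aligned}
$$

By (5.5), at fixed $N$ we have $\partial_E=\frac\alpha2\partial_\Theta$ and $w\propto\sin^2\Theta$. Hence $\alpha\dot F_1=4w^5(df/d\Theta+10cf)$. Using $dc/d\Theta=-(1+c^2)$, we arrive at

$$
V=\tfrac23\sigma^2w^5\,\Gamma(c)+O(\mu^2\sigma^2), \tag{5.11}
$$

$$
\Gamma(c)=c\,(195c^4+118c^2-49)-3(1+c^2)(65c^4-4c^2-5)\operatorname{arccot}c. \tag{5.12}
$$

The map and the power profile enter the leading term only through the variance $\sigma^2$.

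## 6. Matching condition for the soliton width

Let $v=0$, so that $c=1/(\alpha w)>0$. For large $c$ we have $\Gamma=-\frac{96}{35}c^{-1}+O(c^{-3})$. For $\alpha w\ll1$, the leading term of (5.11) is therefore

$$
V\simeq-\tfrac{64}{35}\,\sigma^2\alpha w^6. \tag{6.1}
$$

To count the positive zeros of $\Gamma$, write $\Gamma=3eH$, where

$$
e=(1+c^2)(65c^4-4c^2-5),\qquad H=\frac{c\,(195c^4+118c^2-49)}{3e}-\operatorname{arccot}c.
$$

Differentiation gives

$$
H'=\frac{32\,(39c^4-63c^2+10)}{3e^2}.
$$

The only positive zero of $e$ is given by $c_0^2=(2+\sqrt{329})/65$. The positive zeros of $H'$ are given by $c_\pm^2=(63\pm\sqrt{2409})/78$, and $c_-<c_0<c_+$.

On $(0,c_0)$ the maximum of $H$ is $H(c_-)\approx0.71-1.17<0$, so $\Gamma>0$ there. Also $\Gamma(c_0)=c_0(130c_0^2-34)>0$. On $(c_0,c_+)$ the function $H$ decreases from $+\infty$, and on $(c_+,\infty)$ it increases to zero. Hence $\Gamma$ has exactly one positive zero $c_*$, and this zero is simple.

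We have $\Gamma(1)=12(22-7\pi)>0$, $\Gamma(1.03)\approx0.009$ and $\Gamma(1.04)\approx-0.022$. So $1.03<c_*<1.04$. Finally, $V$ is continuous in $w$, and the error in (5.11) is locally uniform. This proves the following.

**Result 3.** *For weak management, the drift is given by (5.11) and (5.12). At $v=0$ its leading term vanishes at exactly one width,*

$$
\alpha w_*=1/c_*\approx0.97. \tag{6.2}
$$

*Fix $\alpha$ and a compact interval of positive $w$ containing $w_*$ in its interior. For all sufficiently weak maps with $\sigma>0$, the exact drift of the soliton (5.9) has a zero in this interval, and every such zero equals $w_*+O(\mu^2)$.*

For comparison with [10], put $\Theta=2\theta$ and $\sigma^2=\mu^2/3$. The leading term of (5.11) becomes

$$
\frac{\mu^2}{9(\alpha\cos2\theta)^5}\Big(P_1\cos2\theta-\frac{12\,\theta P_2}{\sin2\theta}\Big), \tag{6.3}
$$

$$
P_1=7\cos8\theta+244\cos4\theta+139,\qquad P_2=8\cos8\theta+35\cos4\theta+22.
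$$

The formula in section 6 of [10] has the same structure and the same four cosine coefficients. Apart from an overall factor of six, it differs only in the constant terms, which are 278 and 44 instead of 139 and 22.

The limit $\alpha\to0$ at fixed $w$ decides between the two versions. In this limit the equation is symmetric under $t\to-t$, so the drift must vanish. This requires $P_1(0)=6P_2(0)$. In (6.3) both sides equal 390. In [10] they equal 529 and 522, and the drift diverges as $\alpha^{-5}$. The zero at $\alpha w=0.273$ is a consequence of the doubled constants.

Since $\alpha$ is the inverse carrier frequency, the correct condition (6.2) requires a pulse whose bandwidth is comparable to that frequency.

## 7. Absence of matching at low energy

It remains to see whether a strong map can restore the matching at small $\alpha E$. Let $\nu$ be uniform on $[-\mu,\mu]$ with arbitrary $\mu>0$, and consider any soliton with $v=0$ and $\lambda=w^2/2>0$. By section 4.2, $\phi$ and $a$ are Schwartz functions.

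Put $Y=\langle a,d(p)a\rangle=(a,Q(\phi))$. Equation (5.1) and the law $\Omega=R$ give $E-N=\alpha^2Y$. Therefore

$$
V=\frac{\alpha\mathcal D}N,\qquad \mathcal D=Y-\frac{\alpha E-\sin\alpha E}{\alpha^3}. \tag{7.1}
$$

Suppose that there is a sequence of such solitons with $\alpha E\to0$ and $V\ge0$. The scaling $\phi\to s\phi(st)$, $\alpha\to\alpha/s$, $\mu\to\mu/s^2$, $w\to sw$ preserves the equation, the product $\alpha E$ and the sign of $V$. We may thus take $E=2$ and $\alpha\to0$. The estimates below are uniform in $\mu$.

Let $J=\|\phi'\|^2$. The inequality $\|U\|_\infty^2\le\|U\|\|U'\|$ gives $\|Q(\phi)\|\le2\sqrt J$. Pairing (2.6) with $\phi$, we get

$$
\tfrac12J+w^2=(B\phi,Q)\le2\sqrt J\,\big(\sqrt2+\alpha\sqrt J\big).
$$

So $J$, $w$ and $\|Q\|$ are bounded. Moreover $\|a\|=\|\phi\|/R\le\sqrt2$, and $\|a''\|\le2\|Q\|$ by (3.2). Hence $\phi-a=O(\alpha)$ in $H^1$, and

$$
N\to2,\qquad Y=2F+O(\alpha),\qquad J+2w^2=4F+O(\alpha). \tag{7.2}
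$$

By (7.1), the assumption $V\ge0$ now implies

$$
F\ge\tfrac23-O(\alpha). \tag{7.3}
$$

An upper bound follows from dilations. For $\phi_s=s^{1/2}\phi(st)$,

$$
F(\phi_s)=\frac1{4\mu s}\int_{-\mu s^2}^{\mu s^2}\|T_r\phi\|_4^4\,dr.
$$

Differentiate at $s=1$, and put $\Lambda=t\partial_t+\frac12$ and $F_\pm=\frac12\|T_{\pm\mu}\phi\|_4^4$. We obtain

$$
F_++F_--F=2(\Lambda Ba,\,d(p)a).
$$

We have $\Lambda B=B\Lambda+\alpha p$, and $2(\Lambda a,h(p)a)=\langle a,p\,h'(p)a\rangle$ for any real polynomial $h$. So the right-hand side equals

$$
\langle pa,p\phi\rangle+\alpha\langle pa,Q\rangle=J+O(\alpha).
$$

The sharp inequality $\|U\|_4^4\le3^{-1/2}\|U\|^3\|U'\|$ [17] gives $F_\pm\le\sqrt{2J/3}$. Thus

$$
F=F_++F_--J+O(\alpha)\le\tfrac23-\Big(\sqrt J-\sqrt{2/3}\Big)^2+O(\alpha). \tag{7.4}
$$

Comparison with (7.3) shows that $J$, $F$ and $F_\pm$ all tend to $2/3$. Then $w\to1$ by (7.2).

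The functional $\|U'\|^2-\|U\|_4^4$ has the minimum $-2/3$ on the set $\|U\|^2=2$. Every minimizing sequence converges in $H^1$ to $\operatorname{sech}t$, after translations and phase rotations [18]. Both $T_\mu\phi$ and $T_{-\mu}\phi$ are minimizing sequences. It follows that

$$
\|T_{2\mu}\operatorname{sech}\|_4\to\|\operatorname{sech}\|_4.
$$

The function $r\mapsto\|T_r\operatorname{sech}\|_4$ is continuous and tends to zero at infinity. For $r\ne0$ it is strictly below its value at zero, because $T_r\operatorname{sech}$ has a quadratic spectral phase and so is not a minimizer. Hence $\mu\to0$.

Up to symmetries, then, $\phi\to\operatorname{sech}$ in $H^1$, and $a=d(p)^{-1}Q(\phi)\to\operatorname{sech}$ in $H^2$. By the local uniqueness in section 5.2, the sequence eventually lies on the branch (5.9), with $(\alpha,w)\to(0,1)$.

The quantity $\mathcal D$ is a smooth function of $(a,\alpha,w)$, including at $\alpha=0$, and it vanishes at $a=a_0$. By (5.9),

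$$
\mathcal D=\sigma^2\big[\mathcal D_1(\alpha,w)+O(\mu^{1/2})\big]
$$

uniformly, with $\mathcal D_1$ continuous. For $\alpha>0$, equations (5.11) and (7.1) identify $\mathcal D_1$ as $2Nw^5\Gamma(c)/(3\alpha)$, with $N$ given by (5.5). Hence $\mathcal D_1(0,1)=-128/35$. So $V<0$ far along the sequence, which is a contradiction.

**Result 4.** *There is an absolute constant $\varepsilon_0>0$ with the following property. For the lossless two-step map of any strength $\mu>0$, with $\delta=1$, every soliton with $v=0$, $\lambda>0$ and $\alpha E<\varepsilon_0$ has $V<0$.*

## 8. Conclusion

We have shown that the averaged equation for subpicosecond pulses has exact solitons at rest for every dispersion map, provided that the residual dispersion is nonzero. The velocity law shows that this proviso is necessary. These solitons emit nothing, so the radiation found in [10] is avoided by launching the exact profile.

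The narrower problem of matching a DM soliton to an MNLS soliton at rest has, for weak maps, the solution $\alpha w\approx0.97$ in place of $0.273$. At low energy it has no solution for a two-step map of any strength. In that regime the centre must be controlled through the spectrum, according to (4.4), rather than through the width.

The results concern the averaged model, and do not cover radiation caused by the periodic terms that averaging removes. We have not proved stability of the solitons, or that a launched MNLS pulse follows the soliton with the same invariants over long distances. The constant $\varepsilon_0$ comes from a compactness argument and is not explicit.
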